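\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Quotients by non-symplectic automorphisms]{Rationally connected quotients of hyperk\"ahler manifolds and the automorphism of order 23}
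\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-symplectic automorphism of prime order of a manifold of $\Kn$-type, in any dimension, we decide whether the quotient is rationally connected or has canonical singularities and Kodaira dimension zero. The answer depends only on $n$ and on the lattice invariants $(p,m,a)$ of the action. We also find the local action of the automorphism of order $23$ of a hyperk\"ahler fourfold, which was constructed through the Torelli theorem. It has two fixed points, of types $\frac1{23}(4,5,6,7)$ and $\frac1{23}(3,8,12,22)$. As an application, one weighted blow-up turns this fourfold into a cyclic cover of a rationally connected variety.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a K3 surface by a non-symplectic automorphism of odd prime order is rational. This is why such automorphisms can be studied through cyclic covers of rational surfaces (see \cite{AST}). For irreducible holomorphic symplectic (IHS) manifolds of $\Kn$-type, that is, deformations of Hilbert schemes of $n\geq2$ points on K3 surfaces, the lattice side of the theory is complete. Boissi\`ere--Camere--Sarti \cite{BCS} classified the actions on fourfolds by three integers $(p,m,a)$, and the orders $5$ and $23$ were added in \cite{BNT,BCMS}. Camere--Cattaneo \cite{CC} and Brandhorst--Cattaneo \cite{BC} treated higher dimensions.

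Less is known about the quotients, which are studied in \cite{BCS2} as logarithmic Enriques varieties. By Koll\'ar--Larsen \cite{KL}, each of them is either rationally connected or has canonical singularities. The alternative is decided by the eigenvalues at the fixed points, and the lattice classification does not provide these. The difficulty is greatest for the order $23$, where no geometric model is available.

In this paper we settle the alternative in all cases. Our first main result (Theorem~\ref{main}) says that the quotient is rationally connected if and only if $n<p$, except for nine triples $(p,m,a)$. For $(17,1,1)$ the condition is $n\leq8$, and for $(19,1,1)$ it is $n\leq6$. For $(5,4,4)$, $(7,3,3)$, $(11,2,2)$ and $(23,1,1)$ it is $n=2$. For $(3,7,7)$, $(3,8,6)$ and $(5,5,3)$ the quotient is never rationally connected.

Our second main result (Theorem~\ref{th23}) concerns the order $23$. For $n\leq10$ the fixed points are isolated, and there are as many of them as partitions of $n$. For the fourfold of Boissi\`ere--Camere--Mongardi--Sarti \cite{BCMS} we compute both local actions. One of them is $\frac1{23}(4,5,6,7)$, and the inequality $4+5+6+7<23$ makes the quotient rationally connected. The numerical identity behind this computation also expresses the transcendental lattice in terms of the curve $y^{23}=x^5(1-x)^7$ and an elliptic curve (Proposition~\ref{hodge}). This description stops short of equations for the fourfold, and we do not know whether its quotient is rational.

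Most triples are handled by passing to Hilbert schemes, and two more by passing to moduli spaces of twisted sheaves. These reductions follow \cite{CC,BC,CKKM}. The new ingredient in the twisted case is a sign constraint on traces, imposed by the Brauer class. For the order $23$ we invert a derivative of the holomorphic Lefschetz formula, of the kind used by Maillot--R\"ossler \cite{MR} to study periods. We combine it with Smith theory, brought into the subject in \cite{BNS}, and with Markman's formula for the diagonal.

\section{Preliminary results on lattices}\label{s:lat}

We denote by $U$ the hyperbolic plane and by $U(p)$ the same group with the form multiplied by $p$. Let $X$ be of $\Kn$-type, $n\geq2$. We use the following facts (see \cite[\S9]{Ma5}, and \cite{Be,HT} for the last one).

\begin{theorem}\label{torelli}
There is a natural primitive embedding of $H^2(X,\IZ)$ in an even unimodular lattice $\Lambda$ of signature $(4,20)$. Its orthogonal complement is generated by a vector $v$ with $v^2=2n-2$. Monodromy operators act as $\pm1$ on the discriminant group of $H^2(X,\IZ)$. Two such manifolds are birational if some Hodge isometry between their second cohomology groups extends to the lattices $\Lambda$. A birational self-map of $X$ acting trivially on $H^2(X,\IZ)$ is the identity.
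\end{theorem}

Let $G$ be a group of prime order $p$ acting non-symplectically on $X$, so that $X$ is projective. Put $\zeta=e^{2\pi\mathrm i/p}$. Throughout the paper, $\sigma$ is the generator of $G$ that multiplies the symplectic form by $\zeta$.

Assume that $p$ is odd. Let $T\subset H^2(X,\IZ)$ be the invariant lattice and $S$ its orthogonal complement. The integers $m,a$ are defined by
$$
\rank S=(p-1)m,\qquad [H^2(X,\IZ):S\oplus T]=p^a.
$$
The action extends to $\Lambda$, fixing $v$. The invariant lattice $N=\Lambda^G$ has signature $(2,22-(p-1)m)$. If $n<p$, then $p$ does not divide $v^2$, and both $S$ and $N$ have discriminant group $(\IZ/p\IZ)^a$. Recall that an even indefinite lattice of rank at least three with such a discriminant group is determined by its signature and by $a$ \cite[Chapter~15, \S8.2]{CS}.

We call $(p,m,a)$ a \emph{K3 triple} if it is the triple of a non-symplectic automorphism of a K3 surface. These are listed in \cite{AST}.

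\begin{prop}\label{triples}
If $n<p$, then $(p,m,a)$ is a K3 triple or one of
$$
(3,8,6),\quad(5,5,3),\quad(3,11,1),\quad(23,1,1).
$$
\end{prop}

\begin{proof}
If $p=3$, then $n=2$ and this is \cite[Table~1]{BCS}. Let $p\geq5$. One has $a\leq m$ and $a\equiv m\pmod2$ (see \cite{BNT,BC}). Moreover $\rank T=23-(p-1)m\geq\max(1,a)$. If $a=0$, then $S$ is unimodular with two positive squares, so $(p-1)m\equiv4\pmod8$. The remaining pairs $(m,a)$ are $(1,1)$ for $p\leq23$, and
\begin{itemize}
\item $(2,2),(3,1),(3,3),(4,2),(4,4),(5,1),(5,3)$ for $p=5$;
\item $(2,0),(2,2),(3,1),(3,3)$ for $p=7$;
\item $(2,0),(2,2)$ for $p=11$.
\end{itemize}
All of them occur in \cite{AST}, except $(5,5,3)$ and $(23,1,1)$.
\end{proof}

\begin{lemma}\label{plane}
Assume that $n<p$ and that $(p,m,a)$ is a K3 triple. Then $v=e+(n-1)f$ for some $e,f\in N$ with $e^2=f^2=0$ and $(e,f)=1$.
\end{lemma}

\begin{proof}
We have $N\cong U\oplus M$, where $M$ is the invariant lattice of the corresponding K3 automorphism. So $N$ contains a vector $v_0$ of the required form, and we must show that $v\in O(N)v_0$.

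This holds over every $\IZ_\ell$. For $\ell\neq p$ the lattice $N\otimes\IZ_\ell$ is even and unimodular, and Witt's theorem applies to primitive vectors. For $\ell=p$ both vectors split off orthogonally, and one can cancel. It also holds over $\IQ$.

The lattice $T=v^\perp\cap N$ is indefinite of rank at least three. By strong approximation (see \cite{Kn} for all these tools), it now suffices to check two things for every $\ell$: the stabilizer of $v$ in $O(N\otimes\IZ_\ell)$ contains a reflection, and it contains rotations whose spinor norms are all the units. For $\ell\neq p$ the discriminant group of $T\otimes\IZ_\ell$ is cyclic, so this lattice has an even unimodular summand of rank two. For $\ell=p$ it has at most two Jordan components, so one of them has rank at least two. In both cases the reflections of this summand, and their products in pairs, give the required elements.
\end{proof}

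\section{Quotients by non-symplectic automorphisms}

\subsection{Ages and the classification}

Let $x\in X^G$ and $1\leq k\leq p-1$. Write the eigenvalues of $d\sigma^k_x$ as $\zeta^j$ with $0\leq j<p$, and call the integers $j$ the \emph{exponents} of $\sigma^k$ at $x$. Their sum divided by $p$ is the \emph{age} of $\sigma^k$ at $x$.

The space $T_xX$ has a symplectic basis of eigenvectors. Hence the exponents form $n$ pairs, each with sum $k$ or $k+p$. Let $\nu_k(x)$ be the number of pairs with sum $k$. Then
\begin{equation}\label{age}
\age(\sigma^k,x)=\frac{nk}p+n-\nu_k(x),\qquad \nu_1(x)=\dim_xX^G.
\end{equation}
In particular, the age is less than one exactly when $nk<p$ and $\nu_k(x)=n$.

\begin{prop}[Koll\'ar--Larsen]\label{dich}
If some $\sigma^k$ has age less than one at some fixed point, then $X/G$ is rationally connected. Otherwise $X/G$ has canonical singularities and Kodaira dimension zero.
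\end{prop}

\begin{proof}
Let a finite group act freely in codimension one on a projective manifold with trivial canonical bundle. By the Reid--Tai criterion, the quotient is canonical if and only if all ages of nontrivial elements are at least one. In that case its Kodaira dimension is zero, and otherwise it is uniruled \cite{KL}. This applies to $X$, since $X^G$ has codimension at least $n$.

If $X/G$ is uniruled, the base of its maximal rationally connected fibration is dominated by $X$ and has smaller dimension. Every such variety is rationally connected \cite{KL,Lin}. The base is not uniruled by \cite{GHS}, so it is a point.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be of $\Kn$-type, $n\geq2$, and let $G$ be a group of prime order $p$ acting non-symplectically on $X$. Let $\mu$ be given by Table~\ref{tabmu} if $(p,m,a)$ appears there, and let $\mu=1$ otherwise (including the case $p=2$).
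\begin{enumerate}
\item If $n\mu<p$, then $X/G$ is rationally connected.
\item If $n\mu\geq p$, then $X/G$ has canonical singularities and Kodaira dimension zero.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{s:proof}. We shall need the following test.

\begin{lemma}\label{sign}
If $\age(\sigma^k,x)<1$, then $1+\zeta^k-\tr(d\sigma^k_x)$ has negative real part.
\end{lemma}

\begin{proof}
Put $\theta=\pi k/p$. Since $nk<p$, we have $0<\theta<\pi/2$. A pair of exponents with sum $k$ contributes $2e^{\mathrm i\theta}\cos\theta'$ to the trace, with $|\theta'|\leq\theta$. So the number in question is $re^{\mathrm i\theta}$ with $r\leq2(1-n)\cos\theta<0$.
\end{proof}

\begin{rem}\label{general}
The exponents do not change when the pair $(X,\sigma)$ is deformed. For $p$ odd, the periods of its deformations fill an open subset of the projectivized $\zeta$-eigenspace of $S\otimes\IC$ \cite[\S4]{BCS}. No nonzero vector of $S$ is orthogonal to this whole eigenspace. We may therefore assume, when proving Theorem~\ref{main}, that $\NS(X)=T$.

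Under this assumption, $\sigma$ is the only birational self-map of $X$ that is trivial on $\NS(X)$ and multiplies the symplectic form by $\zeta$. Indeed, these conditions determine the action on $H^2(X,\IZ)$, and Theorem~\ref{torelli} applies.
\end{rem}

\subsection{Local action and cohomology}

From now on $p$ is odd. Let $\sigma$ be an automorphism of order $p$ of a compact K\"ahler manifold $Y$. For $j\in\IF_p$ put
$$
w_j=\sum_F\chi(F)\,d_j(F).
$$
Here $F$ runs over the fixed components, $\chi$ is the topological Euler characteristic, and $d_j(F)$ is the multiplicity of the eigenvalue $\zeta^j$ on $TY|_F$. For $j\neq0$ put
$$
\gamma(j)=\frac{\zeta^j+1}{\zeta^j-1}=-\gamma(-j).
$$
The numbers $\gamma(1),\dots,\gamma(\frac{p-1}2)$ are linearly independent over $\IQ$ by Chowla's theorem on cotangents \cite{Ch}.

\begin{lemma}\label{lef}
One has $\displaystyle\sum_{j\neq0}w_j\gamma(j)=\sum_{r,s}(-1)^{r+s}(r-s)\tr(\sigma^*|H^{r,s}(Y))$.
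\end{lemma}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AS},
$$
\sum_{r,s}(-1)^{r+s}y^r\tr(\sigma^*|H^{r,s})=\sum_F\int_F\prod_x\frac{x(1-ye^{-x})}{1-e^{-x}}\prod_{(\lambda,z)}\frac{1-y\lambda e^{-z}}{1-\lambda e^{-z}}.
$$
The $x$ are the Chern roots of $F$, and the $(\lambda,z)$ are the eigenvalues and Chern roots of its normal bundle. At $y=1$ the first product is the top Chern class and the second is $1$. So the derivative of the right side at $y=1$ is a real number plus $\sum_F\chi(F)\sum_\lambda\lambda/(\lambda-1)$. Differentiate both sides at $y=1$ and subtract the complex conjugate.
\end{proof}

We return to $X$. To evaluate the right side we use Markman's description of its cohomology. The statements below are proved for moduli spaces of sheaves and pass to $X$ by parallel transport. See \cite{Ma1,Ma2} for (1) and (2), \cite{Ma3,Ma4} for (3), and \cite{GKLR} for (4).

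\begin{theorem}\label{markman}
The group $H^*(X,\IZ)$ is torsion free and concentrated in even degrees. There is a linear map $u\colon\Lambda\to H^*(X,\IQ)$ with the following properties.
\begin{enumerate}
\item There is a class $\eta\in H^2(X,\IZ)$ such that each $u(x)\exp(\eta/(2n-2))$ is the Chern character of a class in topological $K$-theory.
\item Let $(x_i)$, $(x_i^*)$ be dual bases of $\Lambda$. The diagonal of $X\times X$ is the $2n$-th Chern class associated with the Chern character $\sum_iu(x_i)^\vee\otimes u(x_i^*)$.
\item The stabilizer of $v$ in $SO(\Lambda\otimes\IC)$ acts on the graded ring $H^*(X,\IC)$, and $u$ is equivariant. This action induces the Hodge decomposition, and every automorphism of $X$ of odd order acts through it.
\item The trace on $H^*(X,\IC)$ of an element $g$ of this stabilizer is the coefficient of $q^n$ in $\prod_{j\geq1}\det(1-q^jg\,|\,\Lambda\otimes\IC)^{-1}$.
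\end{enumerate}
\end{theorem}

\begin{cor}\label{weights}
Write $\prod_{j\geq1}\det(1-q^j\sigma^*|\Lambda)^{-1}=\sum_{l\geq0}e_lq^l$, and put $c_i=\sum_{j\geq1}e_{n-ij}$, with $e_l=0$ for $l<0$. Then
$$
w_j=w_{1-j},\qquad\sum_jw_j=2ne_n,\qquad\sum_{j\neq0}w_j\gamma(j)=2\sum_{i=1}^nc_i(\zeta^i-\zeta^{-i}).
$$
These equations determine all the $w_j$.
\end{cor}

\begin{proof}
The first equation comes from the symplectic form, and the second from $\chi(X^G)=e_n$. Let $g_y$ be the composition of $\sigma^*$ with the operator acting as $y,1,y^{-1}$ on $\Lambda^{2,0},\Lambda^{1,1},\Lambda^{0,2}$. By Theorem~\ref{markman}, the sum $\sum y^{(r-s)/2}\tr(\sigma^*|H^{r,s})$ is the coefficient of $q^n$ in
$$
\exp\sum_{i,j\geq1}\frac{\tr(g_y^i)}i\,q^{ij}.
$$
The derivative of $\tr(g_y^i)/i$ at $y=1$ is $\zeta^i-\zeta^{-i}$, so Lemma~\ref{lef} gives the third equation. By Chowla's theorem it determines the differences $w_j-w_{-j}=w_j-w_{j+1}$.
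\end{proof}

\begin{cor}\label{cubic}
If $n=2$ and $(p,m,a)=(3,11,1)$, then $X/G$ is rationally connected.
\end{cor}

\begin{proof}
Both $\sigma$ and $\sigma^2$ have trace $-9$ on $\Lambda$. Hence $e_1=-9$, $e_2=27$, $c_1=-8$ and $c_2=1$. Since $\zeta-\zeta^{-1}=3\gamma(2)$, we get $w_2-w_1=-54$ and $2w_1+w_2=108$. So $w_0=w_1=54$ and $w_2=0$.

Fixed curves have exponents $(0,1,2,2)$, and isolated fixed points have exponents $(2,2,2,2)$. If there were no fixed surface, we would have $w_2\geq2w_0$. So there is a fixed surface, and along it $\sigma$ has age $2/3$.
\end{proof}

\section{Automorphisms induced by K3 surfaces}

\subsection{Natural automorphisms}

\begin{prop}\label{natural}
Theorem~\ref{main} holds if $n<p$ and $(p,m,a)$ is a K3 triple.
\end{prop}

\begin{proof}
Assume that $\NS(X)=T$, and take $e,f$ as in Lemma~\ref{plane}. The Hodge lattice $\langle e,f\rangle^\perp\subset\Lambda$ is $H^2(\Sigma,\IZ)$ for a projective K3 surface $\Sigma$. On it, $\sigma^*$ is a Hodge isometry that is trivial on $\NS(\Sigma)$. So it comes from an automorphism $\varphi$ of $\Sigma$, with the same triple $(p,m,a)$.

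By Theorem~\ref{torelli}, $X$ is birational to $\Sigma^{[n]}$, and by Remark~\ref{general}, $\sigma$ corresponds to $\varphi^{[n]}$. Hence $X/G$ is birational to $\Sigma^n/(\mathfrak S_n\times G)$. The group $\mathfrak S_n\times G$ acts freely in codimension one. As in Proposition~\ref{dich}, the quotient is uniruled if and only if some nontrivial element $(\pi,\varphi^k)$ has age less than one at a fixed point.

A cycle of $\pi$ of length $l$ contributes as eigenvalues all the $l$-th roots of two roots of unity. So it contributes at least $l-1$ to the age, and only $\pi=\id$ matters. Let $\mu'/p$ be the least age of a nontrivial power of $\varphi$ on $\Sigma$. Then the least age on $\Sigma^n$ with $\pi=\id$ is $n\mu'/p$.

If $\varphi$ fixes a curve, then $\mu'=1$. By \cite{AST}, exactly six K3 triples have no fixed curve, and their exponents are recalled in Table~\ref{tabK3}. Multiplying these exponents by $k=1,2,\dots$ gives $\mu'=\mu$ in each case.
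\end{proof}

\subsection{Moduli spaces of twisted sheaves}

In this subsection we assume that $n<p$, that $(p,m,a)$ is $(3,8,6)$ or $(5,5,3)$, and that $\NS(X)=T$. We first realize $G$ on a moduli space, along the lines of \cite{CKKM}.

The triple $(p,m,a-2)$ is a K3 triple. If $M$ is its invariant lattice, then $N\cong U(p)\oplus M$. Let $e,f$ be the isotropic basis of $U(p)$. After an Eichler transvection and an exchange of $e$ and $f$, if necessary, we have $(e,v)\neq0$.

Let $\Sigma$ be the K3 surface with $H^2(\Sigma,\IZ)=e^\perp/e$, the orthogonal being taken in $\Lambda$. Then $\NS(\Sigma)=M$, and $\sigma^*$ induces an automorphism $\varphi$ of $\Sigma$ with triple $(p,m,a-2)$. By \cite{AST}, its fixed locus consists of one curve $C$, of genus two, and of isolated points. These have exponents $(2,2)$ if $p=3$, and $(2,4)$ if $p=5$.

Identify $\Lambda$ with $H^*(\Sigma,\IZ)$ so that $e$ is the class of a point. Then $f=\pm p\exp(B)$ for some $B\in H^2(\Sigma,\IQ)$, and $\Lambda$ becomes the twisted Hodge structure $\widetilde H(\Sigma,B,\IZ)$ of \cite{HS}. Let $\alpha\in\Br(\Sigma)$ be the class of $B$. It is nonzero, because all vectors of $N$ have rank divisible by $p$. Since $\sigma^*$ fixes $e$, it equals $\exp(D)\circ\varphi^*$ for some $D\in H^2(\Sigma,\IZ)$. Since it fixes $f$, we have $\varphi^*B+D=B$, and so $\varphi^*\alpha=\alpha$.

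Thus $\varphi^*$ lifts to an autoequivalence $\Phi$ of $\Coh(\Sigma,\alpha)$. Its action on $\Lambda$ differs from $\sigma^*$ by $\exp(D')$ with $D'\in\NS(\Sigma)$. After composing with a line bundle twist, we may assume that $\Phi$ acts as $\sigma^*$. Then $\Phi^p$ is the twist by a line bundle with trivial first Chern class, so $\Phi^p\cong\id$. This isomorphism commutes with $\Phi$ up to a scalar, and evaluation on the skyscraper sheaf of a fixed point shows that the scalar is $1$. So $G$ acts on $\Coh(\Sigma,\alpha)$.

Choose the sign of $v$ so that its rank is positive. Let $X'$ be the moduli space of stable $\alpha$-twisted sheaves with vector $v$, for a generic polarization \cite{Yo}. It is birational to $X$ by Theorem~\ref{torelli} (see also \cite[\S4]{Hu}). The functor $\Phi$ acts trivially on $N$, so it preserves $v$ and stability. It induces an action of $G$ on $X'$, and by Remark~\ref{general} the quotients $X'/G$ and $X/G$ are birational.

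Since $\Br(C)=0$, we can identify $\Coh(C,\alpha)$ with $\Coh(C)$. As $\varphi$ is the identity on $C$, the restriction of $\Phi$ to this category is the twist by a line bundle $L$, with $L^{p}\cong\cO_C$.

\begin{lemma}\label{nontriv}
The line bundle $L$ is not trivial.
\end{lemma}

\begin{proof}
Assume that it is. Take a nonzero $G$-equivariant locally free twisted sheaf $V$, for instance a sum $\bigoplus_j\Phi^jV_0$. Then $G$ acts linearly on $V|_C$, which splits into eigenbundles. Replacing $V$ by the kernel of its projection to one eigenbundle multiplies that eigenvalue by the nontrivial character of the conormal bundle of $C$. After finitely many such steps, $G$ acts on $V|_C$ by scalars.

Let $\Sigma^\circ$ be the complement of the isolated fixed points. On $\Sigma^\circ$ all stabilizers act trivially on the fibres of the Azumaya algebra $\mathcal End(V)$. So this algebra descends to the smooth surface $\Sigma^\circ/G$, which is the complement of disjoint chains of smooth rational curves in a smooth rational surface.

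Such a complement has trivial Brauer group. Indeed, a ramified class would have a nonzero residue on an end component of its ramification locus. This residue would define a nontrivial cyclic cover of $\IP^1$ with at most one branch point. Hence $\alpha$ vanishes on $\Sigma^\circ$, and therefore on $\Sigma$, a contradiction.
\end{proof}

\begin{prop}\label{twisted}
If $n<p$ and $(p,m,a)$ is $(3,8,6)$ or $(5,5,3)$, then $X/G$ has canonical singularities.
\end{prop}

\begin{proof}
Let $x\in X'$ be a fixed point, corresponding to a sheaf $\mathcal F$. Since $\mathcal F$ is simple and $G$ is cyclic, $\mathcal F$ can be made equivariant. Choose a finite equivariant locally free resolution $V_\bullet$. Then $\mathcal H=\mathcal End(V_\bullet)$ is a complex of untwisted equivariant bundles computing $\Ext^*(\mathcal F,\mathcal F)$.

The symplectic form on $T_xX'=\Ext^1(\mathcal F,\mathcal F)$ is the Yoneda product with values in the line $\Ext^2(\mathcal F,\mathcal F)$. Hence the Lefschetz number of $\sigma^k$ on $\mathcal H$ is
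$$
1+\zeta^k-\tr(d\sigma_x^k).
$$
We compute it by the holomorphic Lefschetz formula on $\Sigma$.

\emph{The curve $C$ contributes zero.} By Lemma~\ref{nontriv}, $L$ defines a connected \'etale cover $\widetilde C\to C$ of degree $p$. For an equivariant twisted bundle $V$, the isomorphism $V|_C\otimes L\to V|_C$ becomes an automorphism of order dividing $p$ on $\widetilde C$. A generator of the deck group multiplies it by $\zeta$, and so permutes its eigenbundles $V_j$ cyclically. They all have the same rank and degree, so $\sum_j\zeta^{jl}\ch(V_j)=0$ whenever $p\nmid l$. The equivariant Chern character is multiplicative. That of $\mathcal H|_C$ therefore vanishes on $\widetilde C$, hence on $C$.

\emph{An isolated point contributes a number with nonnegative real part.} The contribution has the form $|t|^2/((1-\zeta^i)(1-\zeta^j))$, where $t$ is the alternating trace on the fibre of $V_\bullet$ and $(i,j)$ are the exponents of a nontrivial power of $\varphi$. The denominator is a positive multiple of $-e^{\pi\mathrm i(i+j)/p}$. For $p=3$ we have $i+j\in\{2,4\}$, and for $p=5$ we have $i+j\in\{3,4,6,7\}$. In all cases $p/2<i+j<3p/2$, which proves the claim.

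By Lemma~\ref{sign}, all ages on $X'$ are at least one. So $X'/G$ is not uniruled, and neither is $X/G$. We conclude by Proposition~\ref{dich}.
\end{proof}

\section{Automorphisms of order 23}

In this section $p=23$. We denote by $P(n)$ the number of partitions of $n$.

\begin{theorem}\label{th23}
Let $X$ be of $\Kn$-type, $2\leq n\leq22$, with a non-symplectic action of a group $G$ of order $23$.
\begin{enumerate}
\item The fixed locus has no odd cohomology, and its Euler characteristic is $P(n)$. It is finite if and only if $n\leq10$.
\item If $n=2$, the exponents of $\sigma^{11}$ at the two fixed points are $(4,5,6,7)$ and $(3,8,12,22)$, and $X/G$ is rationally connected.
\item If $n\geq3$, then $X/G$ has canonical singularities.
\end{enumerate}
\end{theorem}

\subsection{Cohomology of the fixed locus}

\begin{lemma}\label{even}
Under the assumptions of Theorem~\ref{th23}, $X^G$ has no odd cohomology with coefficients in $\IF_p$ or $\IQ$. In particular $\chi(F)\geq\dim F+1$ for every fixed component $F$.
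\end{lemma}

\begin{proof}
The indecomposable $\IZ_p[G]$-lattices are $\IZ_p$, $\IZ_p[\zeta]$ and $\IZ_p[G]$. Since $m=a=1$, we have $H^2(X,\IZ_p)\cong\IZ_p[G]$. So $\Lambda\otimes\IZ_p=\IZ_pv\oplus H^2(X,\IZ_p)$ has a basis $(x_i)$ permuted by $G$.

Let $R$ be the graded polynomial ring over $\IZ_p$ in variables $z_{i,l}$ of degree $l\geq1$. Each graded piece of $R$ is a permutation module. By Theorem~\ref{markman}(1), and because $2n-2$ is a unit in $\IZ_p$, the Chern classes associated with $u(x_i)$ lie in $H^*(X,\IZ_p)$. Sending $z_{i,l}$ to the $l$-th of them defines a ring homomorphism
$$
\rho\colon R\longrightarrow H^*(X,\IZ_p),
$$
which is equivariant by Theorem~\ref{markman}(3).

Let $\xi_i$ be a formal class with Chern classes $z_{i,l}$ and with the same rank as $u(x_i)$. Let $(g^{ij})$ be the inverse of the Gram matrix of the basis $(x_i)$. Define $\delta$ as the term of degree $2n$ in
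$$
\prod_{i,j}c(\xi_i^\vee\boxtimes\xi_j)^{g^{ij}}.
$$
The Chern classes of a tensor product are polynomials in those of the factors, and their coefficients are integer-valued polynomials in the ranks. Since $g^{ij}\in\IZ_p$, we get $\delta\in R\otimes R$. This element is $G$-invariant, and $(\rho\otimes\rho)(\delta)$ is the diagonal by Theorem~\ref{markman}(2). Writing $\delta=\sum_t\delta'_t\otimes\delta''_t$, we obtain an equivariant section of $\rho$:
$$
h\longmapsto\sum_t\Big(\int_Xh\cdot\rho(\delta'_t)\Big)\,\delta''_t.
$$
So $H^*(X,\IZ_p)$ is a direct summand of a permutation module of finite rank. By the Krull--Schmidt theorem it is isomorphic to $\IZ_p^d\oplus\IZ_p[G]^{d'}$ for some $d,d'$.

The topological Lefschetz formula gives $\chi(X^G)=d$. Smith theory (see \cite{BNS}) gives
$$
\dim H^*(X^G,\IF_p)\leq\dim H^1(G,H^*(X,\IF_p))=d.
$$
Hence the odd cohomology vanishes. The last assertion follows because $F$ is projective.
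\end{proof}

\subsection{A cyclotomic identity}

For $l\in\IF_{23}^*$, let $\langle l\rangle\in\{1,\dots,22\}$ be its representative, and put $b(l)=\langle l\rangle/23-1/2$. Let $Q\subset\IF_{23}^*$ be the set of squares and $\psi$ the Legendre symbol. The representatives of the squares add up to $92$, so
\begin{equation}\label{squares}
\sum_{j\in Q}b(jl)=-\tfrac32\psi(l).
\end{equation}
For $1\leq l\leq22$, put $\varepsilon_l=1$ if $l=11$ or $l\geq13$, and $\varepsilon_l=0$ otherwise. Since $b$ and $\psi$ are odd, Table~\ref{tabres} shows that for $1\leq l\leq22$
\begin{align}
\tfrac12\psi(l)-b(5l)-b(7l)-b(11l)&=\begin{cases}\pm1&\text{if }l\equiv\pm1,\\0&\text{otherwise,}\end{cases}\label{first}\\
\tfrac12\psi(l)+b(2l)+b(9l)+b(13l)&=\frac l{23}-\varepsilon_l.\label{second}
\end{align}

\begin{lemma}\label{identity}
One has $\displaystyle2(\zeta-\zeta^{-1})=\gamma(2)+\gamma(9)+\gamma(13)-\frac13\sum_{j\in Q}\gamma(j)$.
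\end{lemma}

\begin{proof}
Summing a geometric series gives $\gamma(j)=2\sum_{l\neq0}b(l/j)\zeta^l$. The inverses of $2,9,13$ modulo $23$ are $-11,-5,-7$. By \eqref{squares}, the coefficient of $\zeta^l$ on the right side is twice the left side of \eqref{first}.
\end{proof}

\subsection{The fixed points}

\begin{proof}[Proof of Theorem~\ref{th23}]
We have $\det(1-q\sigma^*|\Lambda)=(1-q)(1-q^{23})$. So in Corollary~\ref{weights} we have $e_l=P(l)$ for $l<23$, and $c_i=\sum_{j\geq1}P(n-ij)$. This is the number of parts equal to $i$ in all partitions of $n$, whence $\sum_iic_i=nP(n)$.

Substitute the Galois conjugates of Lemma~\ref{identity} in Corollary~\ref{weights}. By Chowla's theorem we may then replace $\gamma$ by any odd function $h\colon\IF_{23}^*\to\IQ$. This gives
\begin{equation}\label{master}
\sum_{j\neq0}w_jh(j)=\sum_{i=1}^nc_i\Big(h(2i)+h(9i)+h(13i)-\frac13\sum_{j\in Q}h(ij)\Big).
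\end{equation}

Let $k\geq1$ satisfy $nk<23$, and put $\nu_k=\sum_F\chi(F)\nu_k(F)$. Take $h(j)=b(jk)$ in \eqref{master}. By \eqref{squares} and \eqref{second},
\begin{align*}
\sum_F\chi(F)\age(\sigma^k,F)&=\sum_{j\neq0}w_j\big(b(jk)+\tfrac12\big)\\
&=\frac{nk}{23}P(n)-\sum_ic_i\varepsilon_{ik}+nP(n)-\frac{w_0}2.
\end{align*}
Comparison with \eqref{age} gives $\nu_k=w_0/2+\sum_ic_i\varepsilon_{ik}$. Since $\nu_1=w_0$, we obtain
\begin{equation}\label{count}
w_0=2\sum_ic_i\varepsilon_i,\qquad\nu_k=\sum_ic_i(\varepsilon_i+\varepsilon_{ik}).
\end{equation}

(1) The number $w_0=\sum_F\chi(F)\dim F$ vanishes exactly when $n\leq10$. By Lemma~\ref{even} all $\chi(F)$ are positive, and the assertion follows.

(2) There are $P(2)=2$ fixed points, and $c_1=2$, $c_2=1$. For $j=1,\dots,11$, formula \eqref{master} gives the differences $w_j-w_{j+1}=w_j-w_{-j}$ as
$$
-1,\ 1,\ 0,\ 0,\ 0,\ -1,\ 1,\ -1,\ 1,\ -1,\ 1.
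$$
Starting from $w_1=w_0=0$, we find that the four pairs of exponents of $\sigma$ are
$$
(2,22),\quad(7,17),\quad(9,15),\quad(11,13).
$$
Their products modulo $23$ are $-2,4,-3,5$.

It remains to distribute the pairs between the two points. By the Lefschetz formula for $\cO_X$, the sum $\sum_x\det(1-d\sigma_x)^{-1}$ is an algebraic integer. Multiply it by $(1-\zeta)^4$ and reduce modulo $1-\zeta$. This shows that the products of the exponents at the two points are opposite modulo $23$. For the three possible distributions, the sums of these products are
$$
-8-15=-23,\qquad 6+20=26,\qquad -10-12=-22.
$$
So the exponents of $\sigma$ are $(2,22,7,17)$ and $(9,15,11,13)$. Multiplying by $11$ gives $(22,12,8,3)$ and $(7,4,6,5)$. At the second point $\sigma^{11}$ has age $22/23$, and Proposition~\ref{dich} applies.

(3) Suppose that $\sigma^k$ has age less than one along a component $F$. Then $nk<23$ and $\nu_k(F)=n$. By Lemma~\ref{even},
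$$
\nu_k\geq n\chi(F)\geq n(\dim F+1).
$$

\emph{The case $3\leq n\leq10$.} Here $k\leq\lfloor22/n\rfloor\leq7$, and only the indices with $ik\geq13$ contribute to $\nu_k$ in \eqref{count}. They satisfy $i>n/2$, so $c_i=P(n-i)$. We get the following bounds, each smaller than $n$:
$$
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\\hline
i\geq&2&3&4&5&5&7&7&7\\
\nu_k\leq&2&2&2&2&4&2&4&7
\end{array}
$$

\emph{The case $n=11$.} This case does not occur. The lattice $N$ has rank two and determinant $23$, and it would contain the primitive vector $v$ of square $20$. But $-23$ is not a square modulo $5$.

\emph{The case $12\leq n\leq22$.} Here $k=1$, so $\dim F=n$ and $\nu_1\geq n(n+1)$. On the other hand $\nu_1=2(c_{11}+\sum_{i\geq13}c_i)$ increases with $n$. It equals $46$ for $n=17$ and $308$ for $n=22$. Since $46<12\cdot13$ and $308<18\cdot19$, this is again a contradiction.
\end{proof}

\begin{cor}\label{cover}
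Let $X$ be a fourfold of $\mathrm{K3}^{[2]}$-type with a non-symplectic automorphism of order $23$. The blow-up $\widetilde X$ of one of its fixed points, with weights $(4,5,6,7)$, is a cyclic cover of degree $23$ of a rationally connected fourfold $Z$. The branch locus consists of one point and of a divisor $D\cong\IP(4,5,6,7)$ with $D\sim_\IQ-23K_Z$.
\end{cor}

\begin{proof}
Blow up the point where $\sigma^{11}$ has exponents $(4,5,6,7)$, using coordinates that diagonalize $\sigma$. Then $G$ fixes the exceptional divisor $\widetilde D$ pointwise. Let $\pi\colon\widetilde X\to Z=\widetilde X/G$ be the quotient, and put $D=\pi(\widetilde D)$. We have $\pi^*D=23\widetilde D$ and $21\widetilde D\sim K_{\widetilde X}=\pi^*K_Z+22\widetilde D$, which gives the class of $D$. Finally, $Z$ is birational to $X/G$.
\end{proof}

\subsection{The transcendental lattice}

Formula \eqref{first} also has a Hodge-theoretic meaning. Let $\Gamma$ be the smooth projective curve with affine equation $y^{23}=x^5(1-x)^7$. It has genus $11$, and the automorphism $y\mapsto\zeta y$ makes $H^1(\Gamma,\IZ)$ a $\IZ[\zeta]$-module of rank one. Let $\cO\subset\IZ[\zeta]$ be the ring of integers of $\IQ(\sqrt{-23})$. There are three elliptic curves $E$ with complex multiplication by $\cO$. We normalize the action so that $\cO$ acts on $H^{1,0}(E)$ through its inclusion in $\IC$.

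\begin{prop}\label{hodge}
Let $X$ be of $\Kn$-type, with a non-symplectic automorphism of order $23$. For exactly one of the three curves $E$ there is a $\IZ[\zeta]$-linear isomorphism of integral Hodge structures
$$
S\cong H^1(\Gamma,\IZ)\otimes_\cO H^1(E,\IZ).
$$
\end{prop}

\begin{proof}
The three fixed points on $\Gamma$ have exponents $5^{-1},7^{-1},11^{-1}$ modulo $23$. By Lemma~\ref{lef}, the eigenvalue $\zeta^l$ occurs in $H^{1,0}(\Gamma)$ if and only if $b(5l)+b(7l)+b(11l)=-\frac12$. By \eqref{first}, this means that $l=1$, or that $l\neq-1$ is a nonsquare.

The embedding $\zeta\mapsto\zeta^l$ restricts to the inclusion on $\cO$ exactly when $l$ is a square. So the $\zeta^l$-eigenline of the tensor product has type $(2,0)$ for $l=1$, type $(0,2)$ for $l=-1$, and type $(1,1)$ otherwise. The same holds for $S$. Hence every $\IZ[\zeta]$-linear isomorphism between the two sides respects the Hodge structures.

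Such an isomorphism exists if and only if the ideal classes agree. Both $\cO$ and $\IZ[\zeta]$ have class number three \cite{Wa}. The extension of fields has degree $11$, so the map between the class groups is injective, hence bijective. The three modules $H^1(E,\IZ)$ represent the three ideal classes of $\cO$, and the result follows.
\end{proof}

\begin{rem}
The Hodge conjecture predicts that a multiple of this isomorphism is induced by an algebraic cycle on $X\times\Gamma\times E$. We have not been able to construct such a cycle.
\end{rem}

\section{Proof of the classification}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n\geq p$, in particular if $p=2$, all ages are at least one by \eqref{age}, and Proposition~\ref{dich} gives the result. If $n<p$, the possible triples are those of Proposition~\ref{triples}. The K3 triples are treated in Proposition~\ref{natural}, and the triples $(3,8,6)$ and $(5,5,3)$ in Proposition~\ref{twisted}. The triple $(3,11,1)$ is treated in Corollary~\ref{cubic}, and the triple $(23,1,1)$ in Theorem~\ref{th23}.
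\end{proof}

\appendix
\section{Tables}

\begin{table}[!ht]
\begin{tabular}{c|c|c}
$(p,m,a)$&$\mu$&$X/G$ is rationally connected\\\hline
$(3,7,7)$&$2$&never\\
$(3,8,6)$&$\infty$&never\\
$(5,4,4)$&$2$&for $n=2$\\
$(5,5,3)$&$\infty$&never\\
$(7,3,3)$&$3$&for $n=2$\\
$(11,2,2)$&$5$&for $n=2$\\
$(17,1,1)$&$2$&for $n\leq8$\\
$(19,1,1)$&$3$&for $n\leq6$\\
$(23,1,1)$&$11$&for $n=2$
\end{tabular}
\caption{The exceptional triples}\label{tabmu}
\end{table}

\begin{table}[!ht]
\begin{tabular}{c|l|c}
$(p,m,a)$&exponents of $\varphi$ that occur&least age attained by\\\hline
$(3,7,7)$&$(2,2)$&$2\cdot(2,2)\equiv(1,1)$\\
$(5,4,4)$&$(2,4),(3,3)$&$2\cdot(3,3)\equiv(1,1)$\\
$(7,3,3)$&$(2,6),(3,5)$&$3\cdot(3,5)\equiv(2,1)$\\
$(11,2,2)$&$(2,10),(5,7)$&$5\cdot(5,7)\equiv(3,2)$\\
$(17,1,1)$&$(6,12),(7,11),(8,10),(9,9)$&$2\cdot(9,9)\equiv(1,1)$\\
$(19,1,1)$&$(5,15),(6,14),(7,13),(8,12)$&$3\cdot(7,13)\equiv(2,1)$
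\end{tabular}
\caption{K3 automorphisms without fixed curves, after \cite{AST}}\label{tabK3}
\end{table}

\begin{table}[!ht]
\small
\begin{tabular}{c|ccccccccccc}
$l$&1&2&3&4&5&6&7&8&9&10&11\\\hline
$\psi(l)$&$+$&$+$&$+$&$+$&$-$&$+$&$-$&$+$&$+$&$-$&$-$\\
$\langle5l\rangle+\langle7l\rangle+\langle11l\rangle$&23&46&46&46&23&46&23&46&46&23&23\\
$\langle2l\rangle+\langle9l\rangle+\langle13l\rangle$&24&25&26&27&51&29&53&31&32&56&34
\end{tabular}
\caption{Residues modulo $23$}\label{tabres}
\end{table}

\clearpage
\end{document}
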